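\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\On}{\mathrm{O}_n}
\newcommand{\SO}{\mathrm{SO}_n}
\newcommand{\Sp}{\mathrm{Sp}_{2n}}
\newcommand{\Nn}{U_{\mathrm{SO}_n}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{A}_{n,k,\ell}}
\newcommand{\tG}{\tilde{\Gamma}}
\newcommand{\LM}{\mathrm{LM}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Standard monomials for Pieri algebras]{A short proof of the
standard monomial theorem for Pieri algebras}
\author{Claude}
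\date{Autonomous unpublished manuscript}


\begin{abstract}
Kim and Lee proved that, in the stable range, the Pieri algebra of the
complex orthogonal group has a basis of standard monomials and
degenerates flatly to a Hibi algebra. We give an elementary proof. A
single substitution shows that the leading monomial of every highest
weight vector obeys the interlacing inequalities, and this replaces the
computation of multiplicities. The only representation theory needed is
complete reducibility. The proof also covers the symplectic group.
\end{abstract}

\maketitle

\section{Introduction}

Hodge's standard monomials form a basis of the flag algebra of $\GL_n$,
and their leading monomials are indexed by Gelfand--Tsetlin patterns.
These patterns are the order preserving functions on a finite poset, so
passing to leading monomials degenerates the flag algebra to a Hibi
algebra (\cite{GL, KM, Hi, Ho2}). Several other algebras in
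representation theory have a similar description; see the survey
\cite{KP}.

\medskip
Kim and Lee \cite{KL} found such a description for tensor products of
representations of $\On=\On(\C)$. Write $\sigma^D_n$ for the irreducible
representation labeled by a Young diagram $D$. Their {\em Pieri algebra}
$\fa$ collects the highest weight vectors in all the products
\begin{equation}\label{tp}
\sigma^D_n\otimes\sigma^{(p_1)}_n\otimes\cdots\otimes\sigma^{(p_\ell)}_n
\end{equation}
for which $D$ has at most $k$ rows. They attach to it a finite poset
$\tG$, the semigroup $\Omega$ of order preserving functions
$\tG\to\Z_{\geq0}$, and a partially ordered set $S\subset\fa$ of
determinantal elements. We recall all the definitions below. Our purpose
is to give a simpler proof of their theorem.

\bigskip\noindent{\bf MAIN THEOREM} (\cite{KL}). {\em Suppose that
$k,\ell\geq1$ and $2(k+\ell)<n$.
\begin{enumerate}
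\item[(a)] The standard monomials on $S$, that is, the monomials whose
factors lie in a maximal chain of $S$, are a basis of $\fa$.

\medskip
\item[(b)] The algebra $\fa$ is the general fibre of a flat one-parameter
family of complex algebras whose special fibre is the Hibi algebra
$\C[\Omega]$.
\end{enumerate}}

\bigskip
The standard monomials are independent because their leading monomials
are distinct. The difficulty is to show that they span. In \cite{KL} this
is done by counting. Separation of variables and the classification of
highest weight vectors among the $\On$ harmonics embed $\fa$ in a
polynomial algebra. Next, $(\GL_n,\GL_m)$ duality and the Pieri rule for
$\GL_n$ express the dimensions of its homogeneous components through skew
Kostka numbers. These dimensions are then matched with numbers of lattice
points in $\Omega$. Later, Howe, Kim and Lee \cite{HKL} treated the three
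families of classical groups together by means of double Pieri algebras,
for which Kim \cite{Ki} gave a presentation.

\medskip
The proof given here uses no harmonics, no duality, no Pieri rule and no
straightening law, and it computes no dimension. The elements of $\fa$
are polynomials in the entries of a block matrix (and in some free
variables) which are invariant under certain row and column operations.
Invariance under one row operation forces an inequality on the exponents
of the leading monomial (Lemma \ref{two}). The inequalities coming from
the rows and from the columns are together exactly those which define
$\Omega$. So every nonzero element of $\fa$ has the same leading monomial
as some standard monomial, and spanning follows by subtraction. The
passage from $\On$ to the block matrix is an explicit matrix computation.

\medskip
Several ingredients come from earlier work. The poset, the generators,
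the formula \eqref{mu} for their leading monomials and the independence
argument are those of \cite{KL}. Proposition \ref{embed} is a form of
Proposition 4.1 there, with a different proof. That proof removes a
denominator by the classical argument known as Igusa's criterion
(\cite{PV}); generators for the unipotent invariants of any number of
vectors were found by Shmel'kin \cite{Sh}. The inequalities of Lemma
\ref{two} are known from standard monomial theory (\cite{GL, KM}), and
the last of them is a step in the proof of Nowicki's conjecture by
Drensky and Makar-Limanov \cite{DM}, whose preliminary reductions are the
same as ours. The subtraction is the subduction of \cite{RS}, and the
flat family is built as in \cite{CHV}. What we add is the proof of Lemma
\ref{two} by one substitution, and its simultaneous use on rows and
columns in place of the dimension count. None of the cited results is
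assumed in the proof of the Main Theorem.

\medskip
Section 2 contains notation and the basic inequality. Section 3 defines
$\fa$ and realizes it inside a polynomial algebra. The Main Theorem is
proved in Section 4, where the iterated Pieri rule for $\On$ appears as a
corollary. Section 5 gives the changes needed for $\Sp$.

\section{Preliminaries}

We write $U_p$ for the group of upper triangular $p\times p$ matrices
with $1$'s on the diagonal, and $X^\top$ for the transpose of $X$. When
the variables of a polynomial algebra are totally ordered, monomials are
compared lexicographically, starting from the largest variable. This is a
well-ordering compatible with multiplication. The largest monomial of
$f\neq0$ is denoted by $\LM(f)$. Throughout,
\[m=k+\ell.\]

\subsection{The poset $\tG$ and the lattice cone $\Omega$}

Let $\Gamma$ consist of the symbols $\gamma^{(j)}_i$ with
$-\ell\leq j\leq\ell$ and $1\leq i\leq k+\max(j,0)$. Its order is
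generated by
\begin{equation}\label{poset}
\gamma^{(\pm j)}_i\geq\gamma^{(\pm(j-1))}_i,\qquad
\gamma^{(\pm(j-1))}_i\geq\gamma^{(\pm j)}_{i+1}\qquad(1\leq j\leq\ell),
\end{equation}
each relation being imposed whenever both sides are defined. The poset
$\tG$ is obtained by adding elements $\ve_{st}$, $1\leq s<t\leq\ell$,
each incomparable with every other element.

\medskip
Let $\Omega$ be the additive semigroup of order preserving functions
$\omega:\tG\to\Z_{\geq0}$, and $\C[\Omega]$ its semigroup algebra. We put
$\omega_{j,i}=\omega(\gamma^{(j)}_i)$, and $\omega_{j,i}=0$ if
$\gamma^{(j)}_i$ is not defined. A subset $A\subseteq\tG$ is
{\em increasing} if its characteristic function $\chi_A$ lies in
$\Omega$. Every $\omega\in\Omega$ has exactly one expression
\begin{equation}\label{levels}
\omega=\chi_{A_1}+\cdots+\chi_{A_p},\qquad
A_1\supseteq\cdots\supseteq A_p\neq\emptyset,\quad p\geq0,
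\end{equation}
with the $A_i$ increasing, namely the one with
$A_i=\{\gamma:\omega(\gamma)\geq i\}$.

\subsection{An inequality for leading monomials}

\begin{lemma}\label{two}
Let $u_1,v_1,\dots,u_p,v_p$ be distinct variables of a complex polynomial
algebra, with $u_j<v_j$ for all $j$ and $v_1<\cdots<v_p$. Suppose that
$f\neq0$ is unchanged by the simultaneous substitution
$v_j\mapsto v_j+su_j$ $(1\leq j\leq p)$ for every $s\in\C$. If $a_j$ and
$b_j$ are the exponents of $u_j$ and $v_j$ in $\LM(f)$, then
\[b_1+\cdots+b_t\leq a_1+\cdots+a_{t-1}\qquad(1\leq t\leq p).\]
\end{lemma}

\begin{proof}
The hypothesis says that $f$ is killed by
$\delta=\sum_ju_j\,\partial/\partial v_j$. This operator preserves the
degree in each pair $(u_j,v_j)$ and in each of the other variables, and
it lowers the total degree in $v_1,\dots,v_p$ by one. We may therefore
discard the terms of $f$ which differ from $\LM(f)$ in any of these
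degrees, and then set the other variables equal to $1$. Now $v_p$ is the
largest variable, so $b_p$ is the degree of $f$ in $v_p$.

Put $u=(u_1,\dots,u_{p-1})$, $v=(v_1,\dots,v_{p-1})$, $a=\sum_{j<p}a_j$
and $b=\sum_{j<p}b_j$. Then
\[f(u,v;u_p,v_p)=\sum_{i=0}^{b_p}f_i(u,v)\,u_p^{a_p+i}v_p^{b_p-i},\]
where $f_i$ is zero or has bidegree $(a-i,b+i)$, and
$\LM(f_0)=\prod_{j<p}u_j^{a_j}v_j^{b_j}$. The coefficient of $v_p^{b_p}$
in $\delta f$ is $u_p^{a_p}\delta f_0$, so $\delta f_0=0$. Induction on
$p$ gives the inequalities with $t<p$.

For $t=p$, invariance with $s=-1$ gives $f(u+v,v;1,1)=f(u+v,-u;1,0)$,
that is,
\[\sum_{i=0}^{b_p}f_i(u+v,v)=f_{b_p}(u+v,-u).\]
The part of the left side of degree $b$ in $v$ is $f_0(u,v)\neq0$. Every
term on the right has degree at most $a-b_p$ in $v$. Hence $b+b_p\leq a$.
\end{proof}

\section{The Pieri algebra for $\On$}\label{secO}

In this section and the next, $2m<n$.

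\subsection{The algebra $\fa$}

Let $\kappa_p$ be the $p\times p$ matrix with $1$'s on the antidiagonal
and $0$'s elsewhere. The group $\On=\{g:g^\top\kappa_ng=\kappa_n\}$ is
closed under transposition. Put $\Nn=U_n\cap\On$. Let $\calp$ be the
algebra of polynomial functions of an $n\times m$ matrix $V$, with
$\On\times\GL_k$ acting by
\[((g,h).f)(V)=f\bigl(g^\top V\,\mathrm{diag}(h,1_\ell)\bigr).\]
Let $R=(r_{ij})=V^\top\kappa_nV$ be the Gram matrix of the columns of
$V$. The ideal
\[\cali=\bigl(r_{ij}:\ i,j\leq k\ \mbox{ or }\ i=j\bigr)\subset\calp\]
is stable under $\On\times\GL_k$, and the Pieri algebra is
\[\fa=(\calp/\cali)^{\Nn\times U_k}.\]

This is the algebra of \cite[Section 3]{KL}. There $\calp/\cali$ is
written as a tensor product, with one factor for the first $k$ columns of
$V$ and one for each later column, and $g^{-1}$ appears in place of
$g^\top$. Since $g^{-1}=\kappa_ng^\top\kappa_n$, the two actions
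correspond under $V\mapsto\kappa_nV$, which fixes $R$.

\subsection{A realization in a polynomial algebra}

Write $V=(T,C,B)$, where $T$ consists of the first $m$ rows of $V$, $C$
of the middle $n-2m$ rows, and $B$ of the last $m$ rows in reverse order.
With $\kappa=\kappa_{n-2m}$,
\begin{equation}\label{gram}
R=T^\top B+B^\top T+C^\top\kappa C.
\end{equation}
Consider the map $\pi(V)=(T,R)$ into the space of pairs of $m\times m$
matrices whose second member is symmetric. Where $\det T\neq0$, it has
the section
\[\theta(T,R)=\bigl(T,\ 0,\ \tfrac12(T^\top)^{-1}R\bigr).\]

\begin{lemma}\label{factor}
Every $\Nn$ invariant $f\in\calp$ is a polynomial in the entries of $T$
and $R$.
\end{lemma}

\begin{proof}
For matrices $L$ and $H$ of the appropriate sizes, the map
\begin{equation}\label{move}
(T,C,B)\mapsto(T,\ C+LT,\ B'),\qquad B'=B-L^\top\kappa C+HT,
\end{equation}
is left multiplication by a lower unitriangular matrix. By \eqref{gram},
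it adds $T^\top(H+H^\top+L^\top\kappa L)T$ to $R$. So if
$H+H^\top=-L^\top\kappa L$, this matrix is $g^\top$ for some $g\in\Nn$,
and the map preserves $f$.

Let $T$ be invertible. Take $L=-CT^{-1}$, and choose the skew-symmetric
part of $H$, which is still free, so that $B'T^{-1}$ is symmetric. Then
$T^\top B'$ is symmetric and $R=2T^\top B'$, so \eqref{move} sends $V$ to
$\theta(\pi(V))$. Thus $f=f\circ\theta\circ\pi$ where $\det T\neq0$, and
\[(\det T)^df=q\circ\pi\]
for some polynomial $q$ and some $d\geq0$. Take $d$ minimal, and suppose
that $d>0$.

We claim that every pair $(T,R)$ with $T$ of rank $m-1$ is in the image
of $\pi$. Since $n>2m$, we can choose $C$ so that the quadratic form
$\xi^\top(R-C^\top\kappa C)\xi$ on $\C^m$ vanishes on the line $\ker T$.
The ideal of this line is generated by the linear forms $(T\xi)_i$. So
the quadratic form equals $2\sum_i(T\xi)_i(B\xi)_i$ for some $B$. This is
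\eqref{gram}, and the claim follows.

Hence $q$ vanishes whenever $T$ has rank $m-1$, and by continuity
whenever $\det T=0$. As $\det T$ is irreducible, it divides $q$. This
contradicts the minimality of $d$.
\end{proof}

Let $X=(x_{ij})$, $Y=(y_{ij})$ and $Z=(z_{ij})$ be matrices of
indeterminates of sizes $m\times k$, $m\times\ell$ and $k\times\ell$. Let
$\calq$ be the polynomial algebra on their entries and on further
variables $w_{st}$, $1\leq s<t\leq\ell$. We let $(u,h)\in U_m\times U_k$
act on $\calq$ by the substitution
$(X,Y,Z)\mapsto(u^\top Xh,\,u^\top Y,\,h^\top Z)$, fixing the $w_{st}$.
In terms of the $(m+\ell)\times m$ matrix
\begin{equation}\label{M}
M=\begin{pmatrix}X&Y\\ Z^\top&0\end{pmatrix},
\end{equation}
this action is generated by adding a multiple of row $i$ to row $i'$ for
$i<i'\leq m$, and a multiple of column $j$ to column $j'$ for
$j<j'\leq k$. Define an algebra homomorphism $\phi:\calq\to\calp/\cali$
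by
\[(X\ \,Y)\mapsto T,\qquad z_{ij}\mapsto r_{i,k+j},\qquad
w_{st}\mapsto r_{k+s,k+t}.\]

\begin{prop}\label{embed}
The map $\phi$ restricts to an isomorphism
$\calq^{U_m\times U_k}\cong\fa$.
\end{prop}

\begin{proof}
Regard $\calq$ as the algebra of polynomial functions on the pairs
$(T,R)$ in which the symmetric matrix $R$ has zero diagonal and zero
upper left $k\times k$ block. For such a pair with $T$ invertible,
$\cali$ vanishes at $\theta(T,R)$, and $\phi(q)$ takes the value $q(T,R)$
there. So $\phi$ is injective.

For $(g,h)\in\Nn\times U_k$ we have $(g,h).\phi(q)=\phi((u,h).q)$, where
$u$ is the upper left $m\times m$ block of $g$. Every $u\in U_m$ occurs:
let $g^\top$ be the map $(T,C,B)\mapsto(u^\top T,C,u^{-1}B)$. Hence
$\phi(q)\in\fa$ if and only if $q$ is invariant.

Finally, by complete reducibility in each degree, $\cali$ has an $\On$
stable complement in $\calp$. So every element of $\fa$ is the class of
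an $\Nn$ invariant polynomial, and lies in the image of $\phi$ by Lemma
\ref{factor}.
\end{proof}

\section{The structure of $\fa$}\label{secS}

We now identify $\fa$ with $\calq^{U_m\times U_k}$. Order the variables
so that they increase as $M$ is read row by row, from the top and from
left to right, and put the $w_{st}$ last in any order. For
$\omega\in\Omega$ define the monomial
\begin{equation}\label{mu}
\mu(\omega)=\prod_{i\leq k}x_{ii}^{\omega_{0,i}}
\prod_{\substack{i\leq m\\ j\leq\ell}}y_{ij}^{\omega_{j,i}-\omega_{j-1,i}}
\prod_{\substack{i\leq k\\ j\leq\ell}}z_{ij}^{\omega_{-j,i}-\omega_{-j+1,i}}
\prod_{s<t}w_{st}^{\omega(\ve_{st})}.
\end{equation}
Clearly $\mu(\omega+\omega')=\mu(\omega)\mu(\omega')$. The values of
$\omega$ are partial sums of the exponents, so $\mu$ is injective.

\subsection{The leading monomials of $\fa$}

\begin{prop}\label{lead}
If $0\neq f\in\fa$, then $\LM(f)=\mu(\omega)$ for some $\omega\in\Omega$.
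\end{prop}

\begin{proof}
Consider the matrices $M^+=(X\ \,Y)$ and $M^-=(X^\top\ Z)$, whose rows
are the first $m$ rows and the first $k$ columns of $M$, respectively. In
each of them the variables increase along rows and down columns, and $f$
is invariant under adding a multiple of a row to the next row. Let
$e^\pm_{i,t}$ be the sum of the exponents in $\LM(f)$ of the first $t$
entries in row $i$ of $M^\pm$. Whenever both sides are defined,
\begin{equation}\label{ineq}
e^\pm_{i,t}\geq e^\pm_{i,t-1},\qquad e^\pm_{i,t-1}\geq e^\pm_{i+1,t}.
\end{equation}
The first inequality is trivial, and the second is Lemma \ref{two} for
rows $i$ and $i+1$.

Iterating the second gives $e^\pm_{i,t}\leq e^\pm_{i-t,0}=0$ for $i>t$.
So $\LM(f)$ involves no entry below the diagonal of $M^+$ or of $M^-$. In
particular, it involves only diagonal entries of $X$. Put
\[\omega_{j,i}=e^+_{i,k+j},\qquad\omega_{-j,i}=e^-_{i,m+j}
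\qquad(0\leq j\leq\ell),\]
and let $\omega(\ve_{st})$ be the exponent of $w_{st}$. These definitions
are consistent: for $j=0$ and $i\leq k$ both give the exponent of
$x_{ii}$, and the first gives $0$ for $i>k+j$. By \eqref{ineq}, $\omega$
preserves the relations \eqref{poset}. Thus $\omega\in\Omega$, and
$\mu(\omega)=\LM(f)$ by construction.
\end{proof}

\subsection{Standard monomial basis for $\fa$}

Let $A\subseteq\tG$ be increasing. By \eqref{poset}, each row
$\gamma^{(j)}_1,\gamma^{(j)}_2,\dots$ of $\Gamma$ is a decreasing chain,
so it meets $A$ in an initial segment, say of length $a_j$. Again by
\eqref{poset}, $a_{\pm j}-a_{\pm(j-1)}$ is $0$ or $1$ for
$1\leq j\leq\ell$. Put $c=a_0$, and list the indices at which the length
jumps:
\begin{align*}
\{i_1<\cdots<i_d\}&=\{1\leq i\leq\ell:\ a_{-i}>a_{-i+1}\},\\
\{j_1<\cdots<j_e\}&=\{1\leq j\leq\ell:\ a_j>a_{j-1}\}.
\end{align*}
Then $c+d=a_{-\ell}\leq k$ and $c+e=a_\ell\leq m$.

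\medskip\noindent{\bf Definition} (\cite[Section 5.4]{KL}). Let $\eta_A$
be the product of $\prod_{\ve_{st}\in A}w_{st}$ and the minor of $M$ with
\begin{align*}
\mbox{rows}\quad&1,\dots,c+e,\ \ m+i_1,\dots,m+i_d,\\
\mbox{columns}\quad&1,\dots,c+d,\ \ k+j_1,\dots,k+j_e.
\end{align*}
An empty minor is $1$. Let $S$ be the set of all the $\eta_A$, ordered by
inclusion of the increasing sets $A$.

\begin{lemma}\label{gen}
We have $\eta_A\in\fa$, and the leading term of $\eta_A$ is
$\pm\mu(\chi_A)$.
\end{lemma}

\begin{proof}
The minor uses an initial segment of the first $m$ rows of $M$ and an
initial segment of the first $k$ columns. It is therefore unchanged by
the operations listed after \eqref{M}.

Its nonzero terms are distinct squarefree monomials with coefficients
$\pm1$. To find the largest, go up through the rows from the bottom,
taking in each row the rightmost nonzero entry in a column not yet used.
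This is possible at every step, and it selects
\[z_{c+d,i_d},\dots,z_{c+1,i_1},\qquad y_{c+e,j_e},\dots,y_{c+1,j_1},
\qquad x_{cc},\dots,x_{11}.\]
These variables and the $w_{st}$ with $\ve_{st}\in A$ are exactly the
factors of $\mu(\chi_A)$.
\end{proof}

For $\omega\in\Omega$ written as in \eqref{levels}, put
$\eta_\omega=\eta_{A_1}\cdots\eta_{A_p}$. Every chain lies in a maximal
chain and $\eta_\emptyset=1$, so the $\eta_\omega$ are precisely the
standard monomials on $S$. By Lemma \ref{gen}, the leading term of
$\eta_\omega$ is $\pm\mu(\omega)$.

\begin{thm}\label{basis}
The standard monomials $\eta_\omega$, $\omega\in\Omega$, form a basis of
$\fa$.
\end{thm}

\begin{proof}
They are independent because $\mu$ is injective. If $0\neq f\in\fa$, then
$\LM(f)=\LM(\eta_\omega)$ for some $\omega$ by Proposition \ref{lead}.
Subtracting a suitable multiple of $\eta_\omega$ from $f$ leaves either
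zero or an element of $\fa$ with a smaller leading monomial. The
monomials are well-ordered, so the $\eta_\omega$ span.
\end{proof}

\subsection{Toric degeneration of $\fa$}

\begin{thm}\label{flat}
There is a $\C[\tau]$-algebra $\calr$, free as a $\C[\tau]$-module, such
that $\calr/(\tau-\lambda)\cong\fa$ for all $\lambda\in\C^\times$ and
$\calr/(\tau)\cong\C[\Omega]$.
\end{thm}

\begin{proof}
Give the $i$-th smallest variable of $\calq$ the weight $2^i$. On
squarefree monomials, comparison by weight agrees with the lexicographic
order. So $\mu(\chi_A)$ is the only monomial of greatest weight in
$\eta_A$, and hence $\mu(\omega)$ is the only one in $\eta_\omega$. Call
its weight $\nu(\omega)$, and choose the sign in
$\eta'_\omega=\pm\eta_\omega$ so that its coefficient is $1$.

Let $\mathcal F_p$ be the space of elements of $\fa$ all of whose
monomials have weight at most $p$. The $\mu(\omega)$ are distinct, so the
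terms of greatest weight cannot cancel in a linear combination of the
$\eta'_\omega$. By Theorem \ref{basis}, the $\eta'_\omega$ with
$\nu(\omega)\leq p$ are therefore a basis of $\mathcal F_p$. It follows
that the subalgebra
\[\calr=\bigoplus_{p\geq0}\mathcal F_p\,\tau^p\subseteq\fa[\tau]\]
is free over $\C[\tau]$, with basis
$\zeta_\omega=\tau^{\nu(\omega)}\eta'_\omega$. Since
$\calr[\tau^{-1}]=\fa[\tau,\tau^{-1}]$, its fibre over each
$\lambda\neq0$ is $\fa$. Finally, $\nu$ is additive and
\[\eta'_\omega\eta'_{\omega'}-\eta'_{\omega+\omega'}\in
\mathcal F_{\nu(\omega+\omega')-1}.\]
Hence $\zeta_\omega\zeta_{\omega'}\equiv\zeta_{\omega+\omega'}$ modulo
$\tau\calr$, and the fibre over $0$ is $\C[\Omega]$.
\end{proof}

Theorems \ref{basis} and \ref{flat} are parts (a) and (b) of the Main
Theorem, whose proof is now complete.

\subsection{The iterated Pieri rule for $\On$}

The multiplicity formula on which the proof in \cite{KL} depends can now
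be read off from the basis. To relate $\fa$ to the products \eqref{tp},
we need the following fact from \cite{Ho1}. For $2p<n$, the polynomial
functions on $n\times p$ matrices, modulo the ideal generated by the
entries of the Gram matrix, form the $\On\times\GL_p$ module
$\bigoplus_D\sigma^D_n\otimes\rho^D_p$. Here $D$ runs over the Young
diagrams with at most $p$ rows, $\rho^D_p$ is the irreducible $\GL_p$
module of highest weight $D$, and $\sigma^D_n$ is the $\On$ module
generated by the highest weight vector of $\rho^D_n$.

\medskip
The skew Kostka number $K_{F/E,\alpha}$ is the number of sequences of
Young diagrams $E=F^0,F^1,\dots,F^\ell=F$ such that
$F^j_i\geq F^{j-1}_i\geq F^j_{i+1}$ and $|F^j|-|F^{j-1}|=\alpha_j$ for
all $i$ and $j$.

\begin{cor}[\cite{KL}]
The multiplicity of $\sigma^F_n$ in \eqref{tp} is
$\sum K_{F/E,\alpha}K_{D/E,\beta}$. The sum is over Young diagrams $E$
with at most $k$ rows and nonnegative integers $\alpha_j$, $\beta_j$ and
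$c_{st}$ $(s<t)$ such that
\begin{equation}\label{pj}
p_j=\alpha_j+\beta_j+\sum_{s<j}c_{sj}+\sum_{t>j}c_{jt}
\qquad(1\leq j\leq\ell).
\end{equation}
\end{cor}

\begin{proof}
By the fact just quoted, the $\Nn$ invariants of \eqref{tp} are the
elements of $\fa$ of degrees $(D_1,\dots,D_k,p_1,\dots,p_\ell)$ in the
columns of $V$. For $\omega\in\Omega$, write
$\omega_j=(\omega_{j,1},\omega_{j,2},\dots)$ and put
\[E=\omega_0,\quad\alpha_j=|\omega_j|-|\omega_{j-1}|,\quad
\beta_j=|\omega_{-j}|-|\omega_{-j+1}|,\quad c_{st}=\omega(\ve_{st}).\]
Each $\eta_\omega$ is a weight vector, homogeneous in every column of
$V$. By \eqref{mu}, its $\SO$ weight is $\omega_\ell$, and its degrees
are given by $D=\omega_{-\ell}$ and \eqref{pj}. It is fixed by the group
$\mathrm{O}_{n-2m}$ acting on the middle rows of $V$, so it generates
$\sigma_n^{\omega_\ell}$ and not $\sigma_n^{\omega_\ell}\otimes\det$. For
fixed $E$, $\alpha$, $\beta$ and $(c_{st})$, the number of $\omega$ with
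$\omega_\ell=F$ and $\omega_{-\ell}=D$ is
$K_{F/E,\alpha}K_{D/E,\beta}$.
\end{proof}

\section{The Pieri algebra for $\Sp$}

Now let $m\leq n$. Define $\Sp$ by the skew-symmetric antidiagonal matrix
whose nonzero entries are $1$ in the upper half and $-1$ in the lower
half, and put $U_{\Sp}=U_{2n}\cap\Sp$. Let $\calp$ be the algebra of
polynomial functions of a $2n\times m$ matrix $V$, let $R=(r_{ij})$ be
its skew-symmetric Gram matrix, and let $\cali=(r_{ij}:i,j\leq k)$. These
$r_{ij}$ generate the $\Sp$ invariants of the first $k$ columns
(\cite{Ho1}). So, up to a reordering of coordinates, the symplectic Pieri
algebra of \cite[Section 6]{KL} is
\[\mathcal A_{n,k,\ell}=(\calp/\cali)^{U_{\Sp}\times U_k}.\]

\begin{thm}[\cite{KL}]
For $k+\ell\leq n$, both parts of the Main Theorem hold for
$\mathcal A_{n,k,\ell}$.
\end{thm}

\begin{proof}
We follow Section \ref{secO}, with $R$ skew-symmetric throughout. Formula
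\eqref{gram} becomes $R=T^\top B-B^\top T+C^\top\kappa C$, where $\kappa$
is the middle block of the form, possibly empty. The section $\theta$ is
given by the same formula.

The proof of Lemma \ref{factor} changes in two places. First,
\eqref{move} preserves $R$ when $H-H^\top=-L^\top\kappa L$. So the
symmetric part of $H$ is free, and we choose it to make $B'T^{-1}$
skew-symmetric; again $R=2T^\top B'$. Second, if $T$ has rank $m-1$, its
rows $T_i$ span a hyperplane in $(\C^m)^*$. Every alternating form on
$\C^m$ can then be written as $\sum_iT_i\wedge B_i$, so every pair
$(T,R)$ is attained with $C=0$.

The proof of Proposition \ref{embed} is unchanged and gives
$\mathcal A_{n,k,\ell}\cong\calq^{U_m\times U_k}$. Theorems \ref{basis}
and \ref{flat} were proved for this last algebra.
\end{proof}

\end{document}
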